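\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sectional genus and Betti numbers]{Sectional genus and Betti numbers of quasi-polarized varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

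\begin{abstract}
Let $L$ be a nef and big line bundle of degree $d$ and sectional genus $g$ on a complex projective variety of dimension $n$. We prove that, for $k<n$, the $k$-th cohomology of a resolution, modulo the classes supported on divisors, has dimension at most $C(n)\,d\,(1+g/d)^{2k}$. No assumption is made on the singularities or on the sections of $L$. The exponent does not depend on $n$ and is optimal up to a factor of two. We deduce that the Betti numbers of a polarized manifold satisfy $b_k\leq C(n)(g+d)^{2^k}$ for $k<n$. The proof combines adjunction theory with the Hodge--Riemann relations for a complete K\"ahler metric concentrated along the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,L)$ be a {\bf quasi-polarized variety}: $X$ is a complex projective variety of dimension $n$ and $L$ is a nef and big line bundle. Its first two invariants are the degree $d=L^n$ and the sectional genus $g$; if $X$ is normal, $2g-2=(K_X+(n-1)L)\cdot L^{n-1}$. A basic problem of Adjunction Theory is to understand how much of $X$ these two numbers control.

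For small $g$ there is a classification. After the work of T. Fujita \cite{Fu89}, the Minimal Model Program of \cite{BCHM} was used by A. H\"oring \cite{Ho} to prove that $g\geq 0$, and by M. Andreatta \cite{An} to build an adjunction theory for quasi-polarized varieties, which includes the birational classification for $g\leq 1$. For arbitrary $g$ one looks for inequalities. If $L$ is very ample, the Lefschetz theorem embeds the $k$-th cohomology of a smooth $X$ in that of a linear section of dimension $k$. The numerical consequences of this fact are expected to survive when $L$ has no sections at all. For $k=1$ this is Fujita's conjecture $g\geq q(X)$ (see \cite{Fu90}, \cite{BS}, \cite{Fk96}). For higher $k$, Y. Fukuma defined the invariants of a virtual $k$-dimensional section and asked whether they bound the Hodge and Betti numbers of $X$ (\cite{Fk04}, \cite{Fk07}). One expects in particular that, for fixed $n$ and $d$, the $k$-th cohomology grows at most like $g^k$.

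The standard way to obtain sections is to replace $L$ with an adjoint bundle, for instance with the very ample bundle $2K_X+mL$ of \cite{Dm93}. Its degree can be of order $g^n$, so the resulting bound has order $g^n$ for every $k$. The smallness of $k$, which is the point of the Lefschetz theorem, is lost. The same happens with the bound for $h^{k,0}$ in terms of the canonical volume due to M. Chen and Z. Jiang (\cite{CJ}, Theorem 2.1). For Calabi--Yau varieties, bounds on the cohomology modulo classes supported in codimension two were recently obtained by K. Xu \cite{Xu}.

In this paper we obtain bounds whose exponent depends only on $k$. Let $\tau_k(X)$ be the dimension of the $k$-th cohomology of a resolution of $X$ modulo the classes supported on divisors. It is a birational invariant, and it bounds $h^{k,0}$. We prove that every quasi-polarized variety satisfies
$$\tau_k(X)\leq C(n)\, d\,(1+g/d)^{2k}\qquad (0<k<n)$$
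(Corollary \ref{genus}), and that every polarized manifold satisfies
$$b_k(X)\leq C(n)\,(g+d)^{2^k}\qquad (0<k<n)$$
(Corollary \ref{betti}). Both follow from an inequality involving the Seshadri constant at a very general point (Theorems \ref{main} and \ref{mainbir}). We do not reach the expected exponent $k$, and in particular we do not prove the conjectures of Fujita and Fukuma. Symmetric products of curves show that no exponent below $k$ is possible (Remark \ref{sharp}).

The proof has three steps. The reduction of \cite{An} provides vector fields with controlled poles (Section \ref{fields}). With these we construct functions on the square of a resolution of $X$ which vanish to high order along the diagonal and have no other zeros in a tube of controlled radius (Section \ref{diagonal}). Here we use a dimension count in the style of Siegel's lemma, and the differentiation with respect to parameters of Ein, K\"uchle and Lazarsfeld \cite{EKL}. Finally we turn these functions into a K\"ahler metric for which the diagonal has small norm, and we pair the diagonal with a K\"unneth projector (Section \ref{hodge}). This step is modelled on the Castelnuovo--Weil inequality for correspondences on a curve; the idea of concentrating a K\"ahler class along the diagonal appears in \cite{DP}.

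\section{Notation and Preliminaries}

Varieties are irreducible, reduced and defined over $\C$. We follow \cite{La} for Seshadri constants and multiplier ideals. A quasi-polarized variety $(X,L)$ is {\bf polarized} if $L$ is ample. Two quasi-polarized varieties are {\bf birationally equivalent} if the line bundles have the same pull-back to a common birational model. For normal varieties $L^n$, $K_X\cdot L^{n-1}$ and $H^0(X,tL)$ are invariant under this equivalence. We often use the same letter for a line bundle and its pull-back.

Throughout $n=\dim X\geq 2$. The letter $C$ denotes a positive constant {\it depending only on $n$}, which may change from line to line. For functions, $f\ll f'$ means that $f\leq cf'$ with a constant $c$ which may depend on all the data, but not on the point where the functions are evaluated. We normalize $d^c$ so that $dd^c\log|z|$ is the Dirac mass on $\C$.

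\smallskip
If $U$ is a smooth variety and $Y$ is a smooth projective compactification, put
$$w_k(U)=\hbox{rank}\,\big(H^k(Y,\Q)\ra H^k(U,\Q)\big).$$
This is the dimension of the weight $k$ part of $H^k(U,\Q)$, so it does not depend on $Y$ (\cite{De2}, 3.2.17). The number $\tau_k(X)$ is the minimum of $w_k(U)$ over the smooth dense open sets $U\subset X$. For a resolution $Y$ of $X$ we have $\tau_1=2q(Y)$, $\tau_2=b_2(Y)-\rho(Y)$ and $\tau_k\geq h^{k,0}(Y)$.

\smallskip
We write $\eps(L)$ for the Seshadri constant of $L$ at a very general point. We use the following known facts, for $L$ nef and big.

\begin{itemize}
\item[(a)] If $L^r\cdot Z\geq \mu^r$ for all $r\geq 1$ and all $r$-dimensional subvarieties $Z$ not contained in a given countable union of proper closed subsets, then $\eps(L)\geq \mu/n$. In particular $\eps(L)\geq 1/n$ (\cite{EKL}, Theorem 3.1).
\item[(b)] If $X$ is smooth and $t\,\eps(L)>n+s$, then $|K_X+tL|$ separates $s$-jets at a general point (\cite{EKL}, Proposition 1.3).
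\item[(c)] $h^0(X,L)\leq L^n+n$ (\cite{Fu89}).
\item[(d)] If $H$ is a nef $\Q$-divisor and $L^n>n\,H\cdot L^{n-1}$, then $L-H$ is big (\cite{La}, 2.2.15).
\item[(e)] A normal $(X,L)$ is birationally equivalent to a pair $(X',L')$ such that $X'$ is terminal and $\Q$-factorial, $L'$ is Cartier and $K_{X'}+(n+1)L'$ is nef (\cite{An}, Proposition 4.2 and Theorem 5.1, applied to a resolution).
\end{itemize}

We call $(X',L')$ a {\bf reduction} of $(X,L)$. If $L$ is ample, then $L'$ is semiample and defines a birational morphism $X'\ra X$.

\begin{lemma}\label{nonvan}
Let $(Y,M)$ be a quasi-polarized manifold of dimension $n$ and let $\cF$ be a coherent sheaf of rank one with $H^i(Y,\cF(tM))=0$ for all $i>0$, $t\geq 0$. Then $h^0(Y,\cF(tM))\geq 2^{-n}M^n$ for some $t\in\{0,\dots,n\}$.
\end{lemma}

\begin{proof}
For $t\geq 0$ the function $h^0(\cF(tM))$ is a polynomial with leading term $M^nt^n/n!$. Hence $\sum_{t=0}^n(-1)^{n-t}\binom nt h^0(\cF(tM))=M^n$.
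\end{proof}

\section{Quasi-polarized Pairs and Vector Fields}\label{fields}

\begin{definition}
A quasi-polarized variety $(X,M)$ is {\bf moderate} if $X$ is normal and $K_X\cdot M^{n-1}\leq M^n$.
\end{definition}

Every normal pair $(X,L)$ becomes moderate when $L$ is multiplied by an integer of order $1+g/d$. What we will remember of $L$ is that this multiple has a large Seshadri constant.

\begin{lemma}\label{adj}
Let $(X,M)$ be moderate and let $(X',M')$ be a reduction. Let $1/n\leq\eps\leq\eps(M)$ and $j=\lceil\eps\rceil$. There are positive integers $a,b\leq C$ such that:

1) $aM'-K_{X'}$ is linearly equivalent to an effective Weil divisor;

2) $|bM|$ separates $2j$-jets at a general point, and $h^0(bM)\geq 2^{-n}M^n$.
\end{lemma}

\begin{proof}
The nef divisor $H=K_{X'}+(n+1)M'$ satisfies $H\cdot M'^{\,n-1}\leq (n+2)M^n$. Put $c=2n(n+2)+1$. By (d), $cM'-2H$ is big, hence so is $cM'-2K_{X'}$. Let $p:Y\ra X'$ be a resolution and $P=\lceil p^*(cM'-2K_{X'})\rceil$. By Nadel vanishing (\cite{La}, 11.2.12), Lemma \ref{nonvan} applies to $\cO_Y(K_Y+P)\otimes\cJ(\|P\|)$. So $K_Y+P+tM$ is effective for some $t\leq n$. Its push-forward is $(c+t)M'-K_{X'}$, which proves 1).

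Let $t_0=n(n+3)+2$. For $t\geq t_0$ we have $t\eps>n+2j$, so $|K_Y+tM|$ separates $2j$-jets at a general point. By Kawamata--Viehweg vanishing and Lemma \ref{nonvan} we can choose $t\in[t_0,t_0+n]$ with $h^0(K_Y+tM)\geq 2^{-n}M^n$. Push these sections forward to $X'$ and multiply them by the section given by 1). This proves 2) with $b=t+a$.
\end{proof}

The next proposition reduces our problem to the ample case.

\begin{proposition}\label{ample}
If $(X,M)$ is moderate, there is a moderate polarized variety $(X_1,M_1)$ with $X_1$ birational to $X$, $M_1^n\leq CM^n$ and $\eps(M_1)\geq\eps(M)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{adj} with $\eps=\eps(M)$ and keep its notation. Choose the resolution $p:Y\ra X'$ so that $p^*|bM'|=|M_0|+F$, with $|M_0|$ free and $F$ fixed. Since $|M_0|$ separates $2j$-jets at a general point, $M_0$ is big and $\eps(M_0)\geq 2j\geq\eps(M)$. By (c),
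$$\frac{M^n}{2^n(n+1)}\leq\frac{h^0(M_0)}{n+1}\leq M_0^n\leq b^nM^n .$$

Write $K_Y=p^*K_{X'}+\sum a_EE$. Let $E$ be an exceptional prime divisor with $E\cdot M_0^{n-1}>0$ and let $r$ be its coefficient in $F$. We claim that $a_E<nr$. The morphism defined by $|M_0|$ is generically finite on $E$. So there are members of $|bM'|$, with equations $f_1,\dots,f_n$ at the generic point of $p(E)$, such that $f_1$ has order $r$ along $E$ and $f_2/f_1,\dots,f_n/f_1$ restrict to local coordinates at a general point of $E$. We have $r>0$, since otherwise these ratios would be regular at the generic point of $p(E)$, whereas $\dim p(E)<n-1$. Therefore
$$df_1\wedge\dots\wedge df_n=f_1^{n-1}\,df_1\wedge d(f_2/f_1)\wedge\dots\wedge d(f_n/f_1)$$
has order $nr-1$ along $E$. Its divisor on $X'$ is effective near the generic point of $p(E)$, so this order is at least $a_E$. This proves the claim.

As $H$, $M$ and $M_0$ are nef, we obtain
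$$K_Y\cdot M_0^{n-1}\leq (p^*H+nF)\cdot M_0^{n-1}\leq H\cdot(bM')^{n-1}+nb^nM^n\leq CM_0^n .$$
Let $X_1$ be the normal variety on which $M_0$ becomes ample. A multiple $M_1=cM_0$ with $c\leq C$ is moderate on $X_1$.
\end{proof}

\begin{proposition}\label{setup}
Let $(X,M)$ be a moderate polarized variety, let $1/n\leq\eps\leq\eps(M)$ and $j=\lceil\eps\rceil$. There are a resolution $\pi:Y\ra X$, a divisor $G\in|c\,\pi^*M|$ with $c\leq C$, and algebraically independent rational functions $u_1,\dots,u_n$, regular on $U_0=Y\setminus\Supp G$, such that:

1) the derivations $\xi_i=\partial/\partial u_i$ are sections of $T_Y(G)$;

2) $|G|$ separates $2j$-jets at a general point;

3) $u:U_0\ra\C^n$ is \'etale and $\pi$ maps $U_0$ isomorphically onto an open set of $X$;

4) there is an ample $\Q$-divisor $A$ on $Y$ with $G\leq A\leq 2G$.
\end{proposition}

\begin{proof}
Take $a,b$ as in Lemma \ref{adj}. Since the reduction maps onto $X$, there is an effective Weil divisor $Z\sim aM-K_X$. Choose $s_0,\dots,s_n\in H^0(bM)$ such that the $u_i=s_i/s_0$ are algebraically independent. On the smooth locus of $X$ the form $s_0^{n+1}du_1\wedge\dots\wedge du_n$ is a regular section of $K_X+(n+1)bM$; let $R$ be its divisor. By Cramer's rule the poles of the $\xi_i$ are bounded by $R$. The divisor $G_X=R+Z+\dv(s_0)$ is linearly equivalent to $((n+2)b+a)M$; in particular it is Cartier.

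Let $\pi$ be the functorial resolution and $G=\pi^*G_X$. Every local vector field on the smooth locus of $X$ lifts to a regular vector field on $Y$ (\cite{GKK}, Corollary 4.7). Applying this to $h\xi_i$, where $h$ is a local equation of $G_X$, we get 1). Point 2) holds because $G_X\geq\dv(s_0)$. On $U_0$ we have $du_i(\xi_l)=\delta_{il}$, so $u$ is \'etale there. As $u$ factors through $\pi$, Zariski's main theorem gives 3). Finally let $E$ be an effective exceptional divisor with $-E$ relatively ample. By 3) it is supported on $G$, and we take $A=2G-\delta E$ for a small rational $\delta>0$.
\end{proof}

\section{Functions vanishing along the diagonal}\label{diagonal}

In this section and in the next one we fix the data of Proposition \ref{setup}. Let $R_a=H^0(Y,aG)$, regarded as a space of rational functions. Point 1) of the proposition gives
\begin{equation}\label{poles}
\xi_iR_a\subset R_{a+2},\qquad 0\neq\xi_1\wedge\dots\wedge\xi_n\in H^0(Y,nG-K_Y).
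\end{equation}

Write $A=\sum a_iA_i$ with $A_i$ prime, and put $\sigma=\prod|s_{A_i}|^{a_i}$, where $s_{A_i}$ is the canonical section of $\cO_Y(A_i)$. We choose the hermitian metrics so that $\sigma\leq1$ and $-dd^c\log\sigma$ extends from $U_0$ to a K\"ahler form $\omega_A$ on $Y$. Since $A\geq G$, the function $\sigma$ is Lipschitz, and
$$|\xi_i|_{\omega_A}\ll\sigma^{-1},\qquad |f|\ll\sigma^{-a}\quad\hbox{for each } f\in R_a .$$

For $w\in\C^n$ and $x\in U_0$ consider the flow of $\sum w_i\xi_i$ starting at $x$. As long as $\sigma\geq\sigma(x)/2$, its speed is $\ll|w|/\sigma(x)$. Hence there is $c_0>0$ such that, for $|w|<c_0\sigma(x)^2$, the flow exists up to time one and its end point $y$ satisfies
\begin{equation}\label{flow}
u(y)=u(x)+w,\qquad \sigma(x)/2\leq\sigma(y)\leq2\sigma(x).
\end{equation}
The map $(w,x)\mapsto(y,x)$ identifies $\{|w|<c_0\sigma(x)^2\}$ with a neighbourhood of the diagonal in $Y\times U_0$. We will use these coordinates without further mention.

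\begin{proposition}\label{tube}
There are a divisor $D\in|cG|$ with $c\leq Cj$ and $D\geq G$, an integer $a'>0$, a finite set $S\subset R_1\otimes R_{a'}$ of functions $s(y,x)$, and a smooth positive function $r$ on $U=Y\setminus\Supp D$, with the following properties.

1) $\log r=\chi+e\log\sigma$, where $1\leq e\leq Cj$ and $\chi$ is plurisubharmonic. On some modification of $Y$ which is an isomorphism over $U$, the form $dd^c\chi$ extends to a smooth semipositive form, whose class is that of $eA$ minus an effective $\Q$-divisor.

2) $\log r\leq-10$, $\ 2r<c_0\sigma^2$, $\ 2r\leq\sigma$ and $r\ll\sigma^{a'}$.

3) Put $|S|=(\sum_{s\in S}|s|^2)^{1/2}$. For $x\in U$ and $|w|\leq r(x)$,
$$r(x)\,|w|^j\leq|S|(y,x)\leq r(x)^{-1}|w|^j .$$
\end{proposition}

\begin{proof}
{\it Step 1: choice of the degree.} Put $h=4j+1$. Lemma \ref{nonvan}, applied to $\cO_Y(K_Y+hG)$ and $hG$, together with (\ref{poles}), gives $\dim R_{(2n+1)h}\geq2^{-n}h^nG^n$. By (c), $\dim R_{th}\leq(n+1)t^nh^nG^n$ for all $t\geq1$. So the sequence $\dim R_{th}$, $t\geq 2n+1$, cannot grow by the factor $(1-2^{-n-2})^{-1}$ at each of its first $C$ steps. Therefore there is $a\leq Cj$ such that, with $a'=a+4j+1$,
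\begin{equation}\label{slow}
\dim R_a\geq(1-2^{-n-2})\dim R_{a'} .
\end{equation}

\smallskip
{\it Step 2: the matrix of leading terms has almost maximal rank.} An element $s\in R_1\otimes R_a$ has a Taylor expansion $s=\sum_Ic_I(s)(x)\,w^I$. By (\ref{poles}), $c_I(s)\in R_{a'}$ for $|I|\leq2j$. Let $\Lambda_i\subset R_1\otimes R_a$ be the subspace where $c_I=0$ for $|I|<i$, and fix a basis of it. Let $\cM_i$ be the matrix $(c_I(s))$, with rows indexed by the $I$ with $|I|=i$ and columns indexed by this basis. Let $\rho_i$ be its rank over $\C(Y)$. Let $\cM$ be the block diagonal matrix with blocks $\cM_0,\dots,\cM_{2j}$; its rank is $\rho=\sum\rho_i$. Put
$$N=\binom{2j+n}{n},\qquad N_0=\binom{j+n}{n}\geq2^{-n}N ,$$
so that $\cM$ has $N$ rows.

We estimate in two ways the dimension of the image of $s\mapsto(c_I(s))_{|I|\leq2j}$. Since $|G|$ separates $2j$-jets at a general point, there are $N$ elements of $R_1$ whose $2j$-jets are independent over $\C(Y)$. So the dimension is at least $N\dim R_a$. On the other hand it equals $\sum_{i\leq 2j}\dim\Lambda_i/\Lambda_{i+1}$, and $\rho_i$ suitable rows of $\cM_i$ embed $\Lambda_i/\Lambda_{i+1}$ in $R_{a'}^{\oplus\rho_i}$. So it is at most $\rho\dim R_{a'}$. By (\ref{slow}),
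\begin{equation}\label{rank}
\rho\geq N-N_0/4 .
\end{equation}

Put $l=\lceil N_0/2\rceil$ and $\mu=N-N_0+l$; then $\mu\leq\rho$. Let ${\bf m}$ be the vector of the $\mu\times\mu$ minors of $\cM$. They belong to $R_{a'\mu}$ and are not all zero. The function
$$\gamma=|{\bf m}|^{1/l}\sigma^{a'\mu/l}$$
is bounded on $U_0$. Note that $\mu/l\leq2^{n+1}$.

\smallskip
{\it Step 3: the divisor $D$.} Let $f$ be a nonzero $\rho\times\rho$ minor of $\cM$, and let $\Gamma\in|\rho a'G|$ be the corresponding divisor. If ${\bf m}$ vanishes at $x\in U_0$, then $\cM(x)$ has rank less than $\mu$. So, by (\ref{rank}), $\Gamma$ has multiplicity at least $\rho-\mu+1\geq N_0/4$ at $x$. Hence the multiplier ideal $\cJ=\cJ(\frac{4n}{N_0}\Gamma)$ is nontrivial at $x$. Since $4n\rho a'/N_0\leq 2^{n+2}na'$, Nadel vanishing and Lemma \ref{nonvan} give a nonzero section of $\cO_Y(K_Y+tG)\otimes\cJ$ with $t\leq Cj$. Multiply it by $\xi_1\wedge\dots\wedge\xi_n$ and by the canonical section of $\cO_Y(G)$. We get $D\in|(t+n+1)G|$ such that $D\geq G$ and ${\bf m}$ has no zeros on $U=Y\setminus\Supp D$.

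\smallskip
{\it Step 4: the set $S$.} Let $S$ consist of the functions $\xi^Js$, where $j\leq i\leq2j$, $s$ runs over the basis of $\Lambda_i$, $|J|=i-j$, and the derivations act on the {\it second} variable $x$. Then $S\subset R_1\otimes R_{a+2j}$. Let $f_s(x,w)$ be the part of degree $i$ of $s\in\Lambda_i$. As $w=u(y)-u(x)$, the function $\xi^Js$ vanishes to order $j$ along the diagonal, and its part of degree $j$ is $\pm\partial_w^Jf_s$. For $x\in U_0$ and a unit vector $v\in\C^n$, let $\delta(x,v)$ be the maximum of the numbers $|\partial_w^Jf_s(x,v)|$. We claim that
\begin{equation}\label{lower}
\gamma(x)\ll\delta(x,v).
\end{equation}

Make a unitary change of the coordinates $w$ so that $v=(1,0,\dots,0)$. This multiplies $\cM(x)$ on the left by a matrix in a fixed compact group, so it changes $|{\bf m}|$ and $\delta$ by bounded factors. Now $\partial^J_wf_s(x,v)$ is a positive integral multiple of the coefficient of $w_1^jw^J$ in $f_s$. Thus in the $N_0$ rows of $\cM(x)$ which correspond to the monomials $w_1^jw^J$ with $|J|\leq j$, all entries are $\ll\delta$. Every $\mu\times\mu$ minor involves at least $\mu-(N-N_0)=l$ of these rows, and all entries of $\cM$ are $\ll\sigma^{-a'}$. Therefore $|{\bf m}|\ll\delta^l\sigma^{-a'\mu}$, which is (\ref{lower}).

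\smallskip
{\it Step 5: the radius.} By (\ref{flow}) we have $|S|\ll\sigma(x)^{-a'}$ for $|w|<c_0\sigma(x)^2$. For $|w|\leq c_0\sigma(x)^2/2$, Cauchy's estimates show that $|S|\ll\sigma(x)^{-a'-2j}|w|^j$, and that each element of $S$ differs from its part of degree $j$ by a function which is $\ll\sigma(x)^{-a'-2j-2}|w|^{j+1}$. Put
$$r=c_1\gamma\,\sigma^{a'+2j+2}.$$
If the constant $c_1>0$ is small enough, then 2) holds, and 3) follows from these estimates and (\ref{lower}). Point 1) holds with $\chi=\frac1l\log|{\bf m}|+\log c_1$ and $e=a'\mu/l+a'+2j+2$: it is enough to resolve the base ideal of the subsystem of $|a'\mu G|$ spanned by the minors.
\end{proof}

\section{Bounds on cohomology via the diagonal}\label{hodge}

Fix $k$ with $0<k<n$ and put $m=n-k$. Let $B\subset Y$ be the intersection of $m$ general members of a very ample multiple of $A$. It is smooth of dimension $k$, and its class is $\nu A^m$ for some $\nu>0$. Put $B^\circ=B\cap U$. We work on the manifold $Y\times B^\circ$, of dimension $n+k$, with points $(y,x)$. Let $\Delta\cong B^\circ$ be the diagonal in it.

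\subsection{A metric for which the diagonal is small}

\begin{proposition}\label{metric}
There are a complete K\"ahler form $\omega$ of finite volume on $Y\times B^\circ$ and a smooth closed $2n$-form $\Theta$ such that:

1) $\omega$ dominates a positive multiple of $\omega_A(y)+\omega_A(x)$;

2) $\omega-c\,\omega_A(y)$ is exact, for some constant $0<c\leq2/j$;

3) $\int P\wedge\Theta=\int_\Delta P$ for every closed $2k$-form $P$ with compact support;

4) $\|\Theta\|^2_{L^2(\omega)}\leq C\,j^k\,\nu A^n$.
\end{proposition}

\begin{proof}
On $U$ consider the exact K\"ahler form $\omega_2=40(dd^c\chi+e\,\omega_A)$. From now on $r$ and $\omega_2$ are pulled back from the second factor. By Proposition \ref{tube} 1),
\begin{equation}\label{base}
-\omega_2\leq40\,dd^c\log r\leq\omega_2,\qquad\int_{B^\circ}\omega_2^k\leq(80e)^k\nu A^n\leq Cj^k\nu A^n .
\end{equation}

\smallskip
{\it Step 1: three potentials.} On the tube $\{|w|<r\}$ put $t=\log|w|-11\log r$ and $\zeta=dd^c\log|w|$. Let $F(t)=\frac14\log(1+\exp(2t))$; it is a smooth function on the whole tube. Define
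\begin{align*}
\f&=\tfrac1j\log|S|+\tfrac1j\log\sigma(y),\\
\f_{\rm in}&=F(t)+9\log r+\tfrac1j\log\sigma(y),\\
\f_{\rm out}&=5\log r .
\end{align*}
The function $\f_{\rm in}$ is smooth on the tube and $\f_{\rm out}$ is smooth on $Y\times B^\circ$. Since $S\subset R_1\otimes R_{a'}$ and $A\geq G$, the function $\f$ extends to $Y\times B^\circ$, is smooth where it is not $-\infty$, and satisfies $\frac1j\omega_A(y)+dd^c\f\geq0$.

Put $\omega_*=\frac1j\omega_A(y)+\omega_2$. For $w\neq0$ we have
\begin{equation}\label{inner}
\omega_*+dd^c\f_{\rm in}=\omega_2+(9-11F')\,dd^c\log r+F'\zeta+F''dt\wedge d^ct ,
\end{equation}
where $0<F'<1/2$ and $F''>0$. By (\ref{base}), each of the three functions $\psi=\f,\f_{\rm in},\f_{\rm out}$ satisfies $\omega_*+dd^c\psi\geq\omega_2/2$.

\smallskip
{\it Step 2: gluing.} Proposition \ref{tube} gives, on the tube,
$$\log|w|+\log r\leq\tfrac1j\log|S|\leq\log|w|-\log r,\qquad\tfrac1j\log\sigma(y)\geq\log r .$$
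On the shell $\{r/2<|w|<r\}$ we thus have
$$\tfrac1j\log|S|\geq2\log r-1,\qquad F(t)+9\log r\leq4\log r+1,\qquad\f\geq3\log r-1 .$$
Since $\log r\leq-10$, on the shell $\f$ exceeds both $\f_{\rm in}$ and $\f_{\rm out}$ by more than $1$. On $\{t<1\}$, instead, $\frac1j\log|S|\leq10\log r+1$, so that $\f_{\rm in}>\f+1$.

Let $\widetilde\max$ be a regularized maximum, equal to the maximum when its arguments differ by at least $1$ (\cite{Dm}, I.5.18). Put $\Psi=\widetilde\max(\f,\f_{\rm in})$ on the tube, and $\Psi=\widetilde\max(\f,\f_{\rm out})$ on the complement of the closed set $\{|w|\leq r/2\}$. Both expressions equal $\f$ on the shell. Hence $\Psi$ is a smooth function on $Y\times B^\circ$, equal to $\f_{\rm in}$ on $\{t<1\}$, and
$$\omega_0:=\omega_*+dd^c\Psi\geq\omega_2/2 .$$

\smallskip
{\it Step 3: completeness and volume.} The bundle $\cO_Y(D)$ is semiample. Give it a metric of semipositive curvature such that $\ell=-\log|s_D|\geq2$, and put $\theta=dd^c(\ell-\log\ell)$ on $U$. Then $\theta\geq d\log\ell\wedge d^c\log\ell$. For $0<\eta\leq1/j$ let
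$$\omega_\eta=\omega_0+\eta\,(\omega_A(y)+\theta(x)).$$
This K\"ahler form satisfies 1) and 2). It is complete, because $\log\ell(x)$ is an exhaustion function with bounded gradient. Moreover
$$\omega_0=\tfrac1j\omega_A(y)+80e\,\omega_A(x)+dd^c(\Psi+40\log r).$$
As $|S|\sigma(y)\ll\sigma(x)^{-a'}\ll r^{-1}$, the function $\Psi+40\log r$ is bounded above; so is $-\log\ell$. Therefore $\omega_\eta$ extends to a closed positive current on the compact K\"ahler manifold $Y\times B$. The non-pluripolar top power of such a current has finite mass (\cite{BEGZ}, Proposition 1.6), so $\omega_\eta$ has finite volume.

\smallskip
{\it Step 4: the Thom form.} Fix once and for all a smooth function $\kappa(t)$, equal to $0$ for $t\leq-1$ and to $1$ for $t\geq0$. Put $\Omega=11\,dd^c\log r$ and
$$\Theta=\kappa'(t)\,dt\wedge d^ct\wedge\sum_{i=0}^{n-1}\zeta^i\wedge\Omega^{n-1-i}.$$
It is supported in $T=\{-1\leq t\leq0\}$. There $dd^ct=\zeta-\Omega$ and $\zeta^n=0$; also $\Omega^n=0$, because $k<n$. Hence $\Theta$ is closed. Its support is proper over $B^\circ$ and its integral on each fibre of the tube is $1$. So it is a Thom form for $\Delta$, which gives 3).

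Let $\omega'=\omega_2+\zeta+dt\wedge d^ct$. By (\ref{base}) and (\ref{inner}) we have $C^{-1}\omega'\leq\omega_0\leq C\omega'$ on $T$. The forms $dt\wedge d^ct$, $\zeta$ and $\Omega$ lie between $-\omega'$ and $\omega'$, so $|\Theta|_{\omega_\eta}\leq C$. Thus $\|\Theta\|^2_{L^2(\omega_\eta)}\leq C\int_T\omega_\eta^{n+k}$. By dominated convergence, as $\eta\ra0$ this integral tends to
$$\int_T\omega_0^{n+k}\leq C\int_T\omega'^{\,n+k}\leq C\int_Tdt\wedge d^ct\wedge\zeta^{n-1}\wedge\omega_2^k= C\int_{B^\circ}\omega_2^k .$$
By (\ref{base}), the form $\omega=\omega_\eta$ satisfies 4) for $\eta$ small.
\end{proof}

\subsection{The Hodge--Riemann estimate}

\begin{lemma}\label{classes}
There is a Hodge substructure $V\subset H^k(Y,\Q)$ of dimension $w_k(U)$ such that, for every $\alpha\in V$, we have $A^{m+1}\alpha=0$, and $\alpha_{|B}$ lies in the image of $H^k_c(B^\circ)\ra H^k(B)$.
\end{lemma}

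\begin{proof}
Let $I$ be the image of $H_c^{2n-k}(U)\ra H^{2n-k}(Y)$. It is a Hodge substructure, of dimension $w_k(U)$ by Poincar\'e duality. Put $V=\{\alpha\in H^k(Y): A^m\alpha\in I\}$; by the hard Lefschetz theorem $\dim V=w_k(U)$. The class of $A$ vanishes on $U$, so $A\cdot I=0$ and $A^{m+1}V=0$.

Let $i:B\ra Y$ be the inclusion and let $I_B$ be the image of $H^k_c(B^\circ)$ in $H^k(B)$. By the Lefschetz theorem for smooth quasi-projective varieties (\cite{GM}, II.1.2), $H^k(U)\ra H^k(B^\circ)$ is injective. Dually, $i_*I_B=I$. By the hard Lefschetz theorem,
$$H^k(B)=i^*H^k(Y)\oplus\ker i_* .$$
Let $B$ vary in a sufficiently small Zariski open set of the space of $m$-tuples of hyperplanes. Then $I_B$ and $\ker i_*$ are stable under monodromy. The monodromy representation is semisimple, and its invariant part is $i^*H^k(Y)$ (\cite{De2}, 4.2.6 and 4.1.1; the incidence variety is a fibre product of projective bundles over $Y$). So $I_B$ is the sum of its intersections with the two summands. Consequently every element of $I$ is of the form $i_*i^*\alpha=\nu A^m\alpha$ with $i^*\alpha\in I_B$. Since $A^m$ is injective on $H^k(Y)$, this says that $i^*V\subset I_B$.
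\end{proof}

\begin{theorem}\label{main}
Let $(X,M)$ be a moderate polarized variety and let $1/n\leq\eps\leq\eps(M)$. There is a divisor $D\in|cM|$, with $c\leq C\eps$, such that $U=X\setminus\Supp D$ is smooth and
$$w_k(U)\leq C\,\eps^{2k-n}M^n\qquad\hbox{for all }\ 0<k<n .$$
\end{theorem}

\begin{proof}
The divisor $D$ of Proposition \ref{tube} is the pull-back of a divisor on $X$, and $\pi$ identifies the two complements. Since $\eps\leq j\leq(n+1)\eps$ and $A^n\leq 2^nG^n\leq CM^n$, it is enough to prove that $b:=w_k(U)$ is at most $Cj^{k-m}A^n$.

The space $V$ of Lemma \ref{classes} consists of primitive classes. So $V\otimes\C$ has a basis represented by closed forms $\alpha_1,\dots,\alpha_b$ of pure type with
$$\int_Y\alpha_i\wedge\bar\alpha_l\wedge\omega_A^m=\lambda_i\delta_{il},\qquad|\lambda_i|=1 .$$
Put $\beta_i=\lambda_i^{-1}\bar\alpha_{i|B}$. By the lemma, $\beta_i=\beta_i'+d\gamma_i$, where $\gamma_i$ is smooth on $B$ and $\beta_i'$ has compact support in $B^\circ$. Consider the closed forms
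$$P=\sum_i\alpha_i(y)\wedge\beta_i(x),\qquad P'=\sum_i\alpha_i(y)\wedge\beta'_i(x).$$
The first has type $(k,k)$, and the second has compact support in $Y\times B^\circ$. We have
\begin{equation}\label{trace}
\int_\Delta P'=b\nu,\qquad\Big|\int P'\wedge\bar P'\wedge\omega_A(y)^m\Big|\leq b\nu .
\end{equation}

Let $\omega$, $c$ and $\Theta$ be as in Proposition \ref{metric}. We use $L^2$ Hodge theory on the complete K\"ahler manifold $(Y\times B^\circ,\omega)$; see \cite{Gr}, Section 1, or \cite{Dm}, VIII.3. Let $\mathcal E$ be the $L^2$ closure of the differentials of compactly supported forms. It contains $d\psi$ whenever $\psi$ and $d\psi$ are $L^2$. A closed $L^2$ form differs from its harmonic projection by an element of $\mathcal E$. The wedge product of an element of $\mathcal E$ with a closed $L^2$ form has integral zero. Finally, the harmonic projection preserves types and commutes with multiplication by $\omega$.

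Let $h$ be the harmonic projection of $P'$. By Proposition \ref{metric} 1) and the finiteness of the volume, smooth forms on $Y\times B$ are $L^2$. Hence $P-P'\in\mathcal E$, so $h$ is also the projection of $P$, and it has type $(k,k)$. The forms $\alpha_i\wedge\omega_A^{m+1}$ are exact on $Y$. By Proposition \ref{metric} 2), $P'\wedge\omega^{m+1}$ is then the differential of a compactly supported form, and therefore $h\wedge\omega^{m+1}=0$. As $\dim(Y\times B^\circ)=2k+m$, this means that $h$ is primitive at every point. The pointwise Hodge--Riemann relations and (\ref{trace}) now give
$$m!\,\|h\|^2=\Big|\int h\wedge\bar h\wedge\omega^m\Big|=\Big|\int P'\wedge\bar P'\wedge\omega^m\Big|\leq c^m\,b\nu\leq(2/j)^m\,b\nu .$$
On the other hand $\int h\wedge\Theta=\int P'\wedge\Theta=b\nu$. By the Cauchy--Schwarz inequality and Proposition \ref{metric} 4),
$$(b\nu)^2\leq\|h\|^2\|\Theta\|^2\leq C\,j^{-m}\,b\nu\cdot j^k\,\nu A^n .$$
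Hence $b\leq Cj^{k-m}A^n$.
\end{proof}

\begin{theorem}\label{mainbir}
Let $(X,M)$ be a normal quasi-polarized variety with $K_X\cdot M^{n-1}\leq M^n$, and let $1/n\leq\eps\leq\eps(M)$. Then $\tau_k(X)\leq C\,\eps^{2k-n}M^n$ for all $0<k<n$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to the pair $(X_1,M_1)$ of Proposition \ref{ample}.
\end{proof}

\section{Applications}

For a normal quasi-polarized variety $(X,L)$ of degree $d$ and sectional genus $g$ put
$$\Gamma(X,L)=d+\max(0,K_X\cdot L^{n-1}),\qquad\lambda=\lceil\Gamma(X,L)/d\rceil .$$
Then $(X,\lambda L)$ is moderate and, by (a), $\eps(\lambda L)\geq\lambda/n$. We have $\lambda d\leq2\Gamma(X,L)$ and, since $g\geq0$, also $\Gamma(X,L)\leq d+2g$.

\begin{corollary}\label{genus}
Let $(X,L)$ be a quasi-polarized variety of dimension $n$, degree $d$ and sectional genus $g$, and let $Y$ be a resolution of $X$. For $0<k<n$,
$$h^{k,0}(Y)\leq\tau_k(X)\leq C\,d\,(1+g/d)^{\min(2k,n)} .$$
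\end{corollary}

\begin{proof}
Normalization does not increase $g$ (see \cite{Ho}), so we may assume that $X$ is normal. Apply Theorem \ref{mainbir} to $M=\lambda L$, once with $\eps=\lambda/n$ and once with $\eps=1/n$.
\end{proof}

Blowing up points shows that the full Betti numbers of a quasi-polarized manifold cannot be bounded in terms of $g$ and $d$. For ample $L$ they can, because Theorem \ref{main} also controls the degree of the divisor which is removed.

\begin{corollary}\label{betti}
Let $(X,L)$ be a polarized manifold of dimension $n$, degree $d$ and sectional genus $g$. Then $b_k(X)\leq C\,(g+d)^{2^k}$ for $0<k<n$. If $n\geq3$, then $\rho(X)\leq b_2(X)\leq C\,d\,(1+g/d)^4$.
\end{corollary}

\begin{proof}
For a projective variety $X$ of dimension $n$, let $\tilde b_k(X)$ be the dimension of the part of weight $k-2n$ of $H_{2n-k}(X,\Q)$. This part is the image of the homology of a resolution (\cite{De3}, 8.2.5), and $\tilde b_k=b_k$ if $X$ is smooth. We prove by induction on $k$ that
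$$\tilde b_k(X)\leq C\,\Gamma(X,L)^{2^k}$$
for every normal polarized variety $(X,L)$ of dimension $n>k$. Clearly $\tilde b_0=1$.

Let $k\geq1$. Apply Theorem \ref{main} to $M=\lambda L$ and $\eps=\lambda/n$. We get a divisor $D$ with $D\cdot L^{n-1}\leq C\lambda^2d$ whose complement $U$ is smooth and satisfies $w_k(U)\leq C\lambda^{2k}d$. Let $D_i$ be the normalizations of the components of $D$. Taking the parts of lowest weight in the exact sequence
$$H_{2n-k}(D)\ra H_{2n-k}(X)\ra H^{BM}_{2n-k}(U)\cong H^k(U)$$
we obtain
\begin{equation}\label{induction}
\tilde b_k(X)\leq C\lambda^{2k}d+\sum_i\tilde b_{k-2}(D_i),
\end{equation}
where the sum is zero for $k=1$. For $k=2$ the sum is the number of components of $D$, which is at most $C\lambda^2d$ because $L$ is ample. This settles the cases $k\leq2$, and gives the bound on $b_2$.

For $k\geq3$ we claim that
\begin{equation}\label{components}
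\sum_i\Gamma(D_i,L)\leq C\lambda^4d .
\end{equation}
Let $X'\ra X$ be a reduction, let $H=K_{X'}+(n+1)L$, and let $D_i'\subset X'$ be the strict transforms of the components of $D$. Terminal varieties are smooth in codimension two. So $n-2$ general members of a large multiple of $L$ cut out a smooth surface $\Sigma\subset X'$. The smooth curve which they cut on $D_i$ is the normalization of $D_i'\cap\Sigma$. Comparing its genus with the arithmetic genus of $D_i'\cap\Sigma$ we find
$$K_{D_i}\cdot L^{n-2}\leq(K_{X'}+D_i')\cdot D_i'\cdot L^{n-2}.$$
Let $D'$ be the sum of those $D_i'$ for which the left side is positive. Distinct components meet non-negatively on $\Sigma$, and $H$ is nef. Hence, by the Hodge index theorem on $\Sigma$,
\begin{align*}
\sum_i\max(0,K_{D_i}\cdot L^{n-2})&\leq(H+D')\cdot D'\cdot L^{n-2}\leq(H/2+D')^2\cdot L^{n-2}\\
&\leq\frac{\big((H/2+D')\cdot L^{n-1}\big)^2}{d}\leq C\lambda^4d .
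\end{align*}
Together with the bound on the degree of $D$, this proves (\ref{components}). Now (\ref{induction}), (\ref{components}) and the inductive assumption give
$$\tilde b_k(X)\leq C\lambda^{2k}d+C(\lambda^4d)^{2^{k-2}}\leq C\,\Gamma(X,L)^{2^k}.\qedhere$$
\end{proof}

The last application is to the canonical polarization. It says that a minimal manifold of general type whose $\tau_k$, for some $k<n/2$, is comparable to its volume must be covered by subvarieties of bounded canonical degree.

\begin{corollary}\label{canonical}
Let $X$ be a projective manifold with $K_X$ nef and big, and let $\mu\geq1$. Assume that $K_X^r\cdot Z\geq\mu^r$ for all $r\geq1$ and all $r$-dimensional subvarieties $Z$ through a very general point. Then $\tau_k(X)\leq C\,K_X^n/\mu^{n-2k}$ for $0<k<n$.
\end{corollary}

\begin{proof}
The pair $(X,K_X)$ is moderate, and $\eps(K_X)\geq\mu/n$ by (a). Apply Theorem \ref{mainbir} with $\eps=\mu/n$.
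\end{proof}

\begin{remark}\label{sharp}
i) Let $X$ be the $n$-th symmetric product of a curve of genus $g$, and let $L$ be the divisor of the cycles containing a fixed point. Then $L$ is ample, $d=1$, the sectional genus is $g$ and $h^{k,0}(X)=\binom gk$. So the best exponent in Corollary \ref{genus} lies between $k$ and $2k$.

ii) The extra factor $j^k$ in the proof comes from the bound $e\leq Cj$ for the radius of the tube in Proposition \ref{tube}. A tube with $e\leq C$ in its place would give the expected exponent $k$. We do not know whether such a tube always exists.
\end{remark}

\end{document}
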